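\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Essential ideals as operator modules]{A short proof of the
Kaneda--Paulsen theorem on essential ideals as operator modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Kaneda and V.~I.~Paulsen that
compares seventeen ways in which a closed left ideal of a C*-algebra can be
essential. The original proof uses injective envelopes of operator modules
and Hilbert C*-module theory. We replace the first by one application of the
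triangle inequality, and the second by one application of the functional
calculus. Ordinary injective envelopes enter only in the statement that
mentions them. The proof also recovers a converse implication due to P.~Ara
and M.~Mathieu.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a C*-algebra and $J$ a closed left ideal in $A$. One may ask that
no non-zero element of $A$ annihilate $J$, or that every morphism on $A$
which embeds $J$ also embed $A$. The second requirement depends on the choice
of morphisms. M.~Kaneda and V.~I.~Paulsen \cite[Theorem 5.1]{KP} sorted the
resulting notions into two groups of equivalent statements, (I) and (II),
with two norm conditions, (4) and (5), lying between them. Their theorem is
restated, with the same numbering, in Section~\ref{main}.

For group (I), their proof extends module maps between injective envelopes.
It rests on a module version of M.~Hamana's theory and on the theorem of
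D.~P.~Blecher and V.~I.~Paulsen \cite{BP} that an injective envelope is
injective as a module. For group (II), the main norm formula comes from
identifying the multiplier algebra of the compact operators on a Hilbert
C*-module with the adjointable operators. An alternative in
\cite[Remark 5.2]{KP} uses a theorem on contractive homomorphisms from
C*-algebras into Banach algebras.

Whether (4) implies (I) was left open in \cite{KP}. P.~Ara and M.~Mathieu
\cite[Theorem 3.4]{AM} answered this, in the language of right ideals. They
showed that statements (2), (3) and (4) are equivalent to each other and to
the vanishing of an annihilator in the injective envelope $I(A)$. Theirs is
the closest later work that we know.

Our observation is that this converse is the easiest route through group
(I), and that it can be proved inside $A$. For a positive contraction
$e\in J$ we have
\[
a=2ae-a(2e-1),\qquad ae\in J,\qquad \|a(2e-1)\|\le\|a\|.
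\]
So a contraction that is isometric on $J$ sends $a$ to an element of norm at
least $2\|ae\|-\|a\|$. This gives (4)$\implies$(2) at once, and no module map
ever has to be extended. For group (II), we compare every statement with the
vanishing of one two-sided ideal, and obtain the norm formula from a spectral
cut-off.

The two devices are familiar elsewhere. Contractive reflections are the basis
of the theory of $u$-ideals of G.~Godefroy, N.~J.~Kalton and P.~D.~Saphar
\cite{GKS}, and the cut-off is standard in C*-algebra theory. The two test
maps below and the step (6)$\implies$(10),\,(11) come from \cite{KP}, up to
small changes. We prove all of these steps in full.

We do not assume that $A$ is unital; the symbol $1$ refers to a unitization
when necessary. References to \cite{KP} and \cite{AM} follow the numbering
of the arXiv versions.

\section{Definitions.}

For a linear map $\phi$, we write $\phi_n$ for its entrywise action on
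$n\times n$ matrices. A \emph{completely bounded isomorphism} is a completely
bounded map $\phi$, not necessarily onto, for which there is a constant $c$
with $\|x\|\le c\|\phi_n(x)\|$ for all $n$ and all $x$.

\begin{definition}
Let $B$ and $D$ be operator algebras.

(1) An \emph{operator $B$-$D$-bimodule} is an operator space $W$ with a
$B$-$D$-bimodule structure such that $\|bw\|\le\|b\|\|w\|$ and
$\|wd\|\le\|w\|\|d\|$ for all square matrices $b,w,d$ of the same size over
$B,W,D$.

(2) Let $E\subset F$ be operator $B$-$D$-bimodules, and consider bimodule
maps $\phi$ from $F$ into arbitrary operator $B$-$D$-bimodules. We call $F$ a
\emph{tight $B$-$D$-essential extension} of $E$ if every completely
contractive $\phi$ that is a complete isometry on $E$ is a complete isometry.
We call $F$ a \emph{$B$-$D$-essential extension} of $E$ if every completely
bounded $\phi$ that is a completely bounded isomorphism on $E$ is a
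completely bounded isomorphism.

(3) An operator space $W$ is \emph{injective} if every complete contraction
into $W$ extends to a complete contraction on any larger operator space. An
\emph{injective envelope} of an operator space $E$ is an injective space
$I(E)\supset E$ such that no proper injective subspace of $I(E)$ contains
$E$.
\end{definition}

From now on $J$ is a closed left ideal in a C*-algebra $A$. As in
\cite[Section 4]{KP}, a \emph{contractive right approximate identity}
$\{e_\alpha\}_{\alpha\in\Lambda}$ of $J$ consists of positive contractions in
$J$ with $je_\alpha\to j$ for all $j\in J$. We fix one. For
$X=(a_{lm})\in\M_n(A)$ and $e\in A$ we write $Xe=(a_{lm}e)$, and we put
\[
\nu(X):=\sup_\alpha\|Xe_\alpha\|,\qquad
\mu(X):=\sup\{\|XY\|;\ Y\in\M_n(J),\ \|Y\|\le1\}.
\]
Both numbers are at most $\|X\|$. The closed span $JJ^*$ of the products
$jk^*$ with $j,k\in J$ is a two-sided ideal in $A$. Multiplier algebras are
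denoted by $\mathcal M(\cdot)$.

\section{Essential extensions.}

Apart from elementary C*-algebra theory, the proof of the main theorem uses
only the following basic fact about operator spaces. It is due to Hamana
\cite{H1} and Z.-J.~Ruan \cite{R}; see also \cite[Section 6.2]{ER}. We need
it only for statement (1).

\begin{theorem}\label{envelope}
Every operator space $E$ has an injective envelope, and every injective
envelope of $E$ is a tight $\C$-$\C$-essential extension of $E$.
\end{theorem}

The next estimate takes the place of the module theory.

\begin{lemma}\label{reflection}
Let $\phi$ be a complete contraction from $A$ into an operator space, and
suppose that $\phi$ is completely isometric on $J$. Then
\[
\|\phi_n(X)\|\ge 2\nu(X)-\|X\|\qquad\text{for all }X\in\M_n(A).
\]
\end{lemma}

\begin{proof}
Let $e=e_\alpha$. Then $Xe\in\M_n(J)$, and $\|2Xe-X\|\le\|X\|$ because
$-1\le 2e-1\le1$. Hence
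\[
\|\phi_n(X)\|\ge\|\phi_n(2Xe)\|-\|\phi_n(2Xe-X)\|\ge2\|Xe\|-\|X\|.
\]
Take the supremum over $\alpha$.
\end{proof}

\section{Essential left ideals.}

Put $K:=\{a\in A;\ aJ=\{0\}\}$. Since $AJ\subset J$, this is a closed
two-sided ideal in $A$, and so it is self-adjoint. The left ideal $J$ is
called \emph{essential} if $K=\{0\}$.

\begin{proposition}\label{K}
Let $X\in\M_n(A)$.
\begin{itemize}
\item[(i)] Each of the conditions $X\M_n(J)=\{0\}$ and $X\M_n(JJ^*)=\{0\}$ is
equivalent to $X\in\M_n(K)$.
\item[(ii)] The quotient map $\pi:A\to A/K$ is completely isometric on $J$.
\item[(iii)] If $K=\{0\}$, then $\mu(X)=\|X\|$.
\end{itemize}
\end{proposition}

\begin{proof}
(i): Multiplying by matrices with one non-zero entry reduces this to $n=1$.
If $aJ=\{0\}$, then $aJJ^*=\{0\}$. Conversely, $ajj^*=0$ gives
$(aj)(aj)^*=0$, so $aj=0$.

(ii): For $Y\in\M_n(J)$ and $Z\in\M_n(K)$ we have $Z^*Y=0$. Therefore
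\[
(Y+Z)^*(Y+Z)=Y^*Y+Z^*Z\ge Y^*Y,
\]
and $\|\pi_n(Y)\|=\inf_Z\|Y+Z\|=\|Y\|$.

(iii): Let $0<t<\|X\|$. Then $h:=(X^*X-t^2)_+$ is a non-zero element of
$\M_n(A)$. By (i) there is $Z\in\M_n(J)$ such that $Y:=hZ\in\M_n(J)$ has norm
one. Now
\[
Y^*(X^*X-t^2)Y=Z^*h^3Z\ge0,
\]
so $\|XY\|\ge t\|Y\|=t$. Let $t$ increase to $\|X\|$.
\end{proof}

\begin{remark}
Three other forms of the definition of an essential left ideal are listed in
\cite[Proposition 4.2]{KP}. The first, that $JJ^*$ be an essential two-sided
ideal, agrees with ours by (i). The others ask that $J$ meet every non-zero
closed right ideal, or every non-zero closed two-sided ideal, non-trivially.
If $K=\{0\}$ and $R$ is a non-zero right ideal, then
$\{0\}\ne RJ\subset R\cap J$, so both hold. Conversely, either one forces
$K=\{0\}$, since $K\cap J=\{0\}$ by (ii).
\end{remark}

\section{Main results.}\label{main}

The following is \cite[Theorem 5.1]{KP}, together with the implication
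(4)$\implies$(I) of \cite{AM}.

\begin{theorem}\label{tight}
Let $A$ be a C*-algebra, $J$ a closed left ideal in $A$, and $\{e_\alpha\}$ a
contractive right approximate identity of $J$. Consider these statements.
\begin{itemize}
\item[(1)] There is a complete isometry of $I(J)$ onto $I(A)$ that fixes each
element of $J$.
\item[(2)] $A$ is a tight $\C$-$\C$-essential extension of $J$.
\item[(3)] $A$ is a tight $A$-$\C$-essential extension of $J$.
\smallskip
\item[(4)] For every $n$, $\|X\|=\nu(X)$ on $\M_n(A)$.
\item[(5)] For some $n$, $\|X\|=\nu(X)$ on $\M_n(A)$.
\smallskip
\item[(6)] For every $n$, $\|X\|=\mu(X)$ on $\M_n(A)$.
\item[(7)] For some $n$, $\|X\|=\mu(X)$ on $\M_n(A)$.
\item[(8)] For some $c\ge1$ and every $n$, $\|X\|\le c\,\mu(X)$ on $\M_n(A)$.
\item[(9)] For some $c\ge1$ and some $n$, $\|X\|\le c\,\mu(X)$ on $\M_n(A)$.
\item[(10)] $A$ is a tight $\C$-$J$-essential extension of $J$.
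\item[(11)] $A$ is a $\C$-$J$-essential extension of $J$.
\item[(12)] $A$ is a tight $A$-$J$-essential extension of $J$.
\item[(13)] $A$ is an $A$-$J$-essential extension of $J$.
\item[(14)] For every $n$, $\M_n(J)$ is an essential left ideal in $\M_n(A)$.
\item[(15)] For some $n$, $\M_n(J)$ is an essential left ideal in $\M_n(A)$.
\item[(16)] For every $n$, the canonical $*$-homomorphism
$\M_n(A)\to\mathcal M(\M_n(JJ^*))$ is a $*$-isomorphism onto its range.
\item[(17)] The same holds for some $n$.
\end{itemize}
Let {\rm(I)} denote the group {\rm(1)--(3)} and {\rm(II)} the group
{\rm(6)--(17)}. The statements within each group are equivalent, and
\[
{\rm(I)}\iff{\rm(4)}\implies{\rm(5)}\implies{\rm(II)}.
\]
\end{theorem}

\begin{proof}
We begin with (1)--(4).

(2)$\implies$(3): A module map is a linear map.

(3)$\implies$(4): The C*-algebra $\ell^\infty(\Lambda,A)$ is an operator left
$A$-module under coordinatewise multiplication. The module map
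$\phi(a):=(ae_\alpha)_\alpha$ satisfies $\|\phi_n(X)\|=\nu(X)$. So it is
completely contractive, and it is completely isometric on $J$ because
$Ye_\alpha\to Y$ for $Y\in\M_n(J)$. By (3) it is a complete isometry, which
is (4).

(4)$\implies$(2): Put $\nu(X)=\|X\|$ in Lemma~\ref{reflection}.

(1)$\implies$(2): By (1) and Theorem~\ref{envelope}, $I(A)$ is a tight
$\C$-$\C$-essential extension of $J$. A complete contraction $\phi:A\to W$
extends to a complete contraction $I(A)\to I(W)$. If $\phi$ is completely
isometric on $J$, then this extension, and hence $\phi$, is a complete
isometry.

(2)$\implies$(1): Extend the identity of $J$ to a complete contraction
$\theta:I(A)\to I(J)$. It is completely isometric on $A$ by (2), and hence on
$I(A)$ by Theorem~\ref{envelope}. Its range is then injective and contains
$J$, so it is all of $I(J)$.

\smallskip
Next we show that each statement of (II) is equivalent to $K=\{0\}$.

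(14)--(17): By Proposition~\ref{K}(i), the left annihilator of $\M_n(J)$ and
the kernel of the canonical $*$-homomorphism both equal $\M_n(K)$.

(6)--(9): If $K=\{0\}$, then (6) holds by Proposition~\ref{K}(iii). Clearly
(6) implies (7) and (8), and each of these implies (9). Since $\mu$ vanishes
on $\M_n(K)$, (9) implies $K=\{0\}$.

(10)--(13): Suppose that $K=\{0\}$. Let $\phi$ be a right $J$-module map from
$A$ into an operator right $J$-module, with $\|Y\|\le c\|\phi_n(Y)\|$ for all
$n$ and all $Y\in\M_n(J)$. For $X\in\M_n(A)$ and $Y$ in the unit ball of
$\M_n(J)$,
\[
\|XY\|\le c\|\phi_n(XY)\|=c\|\phi_n(X)Y\|\le c\|\phi_n(X)\|.
\]
So $\|X\|\le c\|\phi_n(X)\|$ by (6). This proves (11), and with $c=1$ it
proves (10). These imply (13) and (12) respectively, which concern fewer
maps. Finally, $\pi:A\to A/K$ is a completely contractive map of operator
$A$-$J$-bimodules, and it is completely isometric on $J$ by
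Proposition~\ref{K}(ii). Either (12) or (13) makes $\pi$ one-to-one, so
$K=\{0\}$.

\smallskip
It remains to join the two groups. That (4)$\implies$(5) is trivial. Since
$\nu$ vanishes on $\M_n(K)$, (5) implies $K=\{0\}$.
\end{proof}

\begin{remark}
(1) In \cite{KP}, an identity element of an acting algebra, if there is one,
must act as the identity. The proof is valid with or without this convention.
Indeed, $\ell^\infty(\Lambda,A)$ and $A/K$ inherit the property from $A$.
Moreover, if $K=\{0\}$ and $J$ has an identity $u$, then $(a-au)J=\{0\}$, so
$au=a$ for all $a\in A$.

(2) The equivalence of (2)--(4), the equivalence of (6)--(17), and the
implications between these two sets use no extension theorem of any kind.
\end{remark}

\section{Examples and applications.}

Nothing in this section is needed for Theorem~\ref{tight}. We use it to place
statement (5) exactly.

\begin{example}[{\cite[Example 6.2]{KP}}]
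Let $A=\M_2$ and $J=Ae_{11}$, with right identity $e_{11}$. Then $K=\{0\}$,
but $\nu(e_{22})=0$. So (II) does not imply (5).
\end{example}

The other converse, asked for in \cite[Section 7]{KP}, does hold. Statement
(5) says that the support projection of $J$ is dense and regular in the sense
of M.~Tomita. Such projections are studied in \cite{PZ}, \cite{AE} and
\cite{Br}, and the argument below is close in spirit to Hamana's treatment of
suprema in \cite{H2}. We therefore claim no priority for it.

\begin{proposition}
In Theorem~\ref{tight}, {\rm(5)} implies {\rm(4)}.
\end{proposition}

\begin{proof}
Represent $A$ faithfully on a Hilbert space $H$, put $A^1:=A+\C1$, and let
$p$ be the projection onto the closed span of $J^*H$. Then
$e_\alpha=pe_\alpha p\le p$ and $e_\alpha\to p$ strongly, so
$\nu(X)=\|Xp\|$. Applied to matrices with one non-zero entry, (5) gives
$\|a\|=\|ap\|$ for $a\in A$. We claim that, for $a_1,\dots,a_n\in A$ and
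$b\in A^1$,
\[
\sum_i a_ipa_i^*\le b\quad\implies\quad\sum_i a_ia_i^*\le b.
\]
For $n=1$, apply $\|a\|=\|ap\|$ to $a=(b+\varepsilon)^{-1/2}a_1$ and let
$\varepsilon\downarrow0$. For $n>1$, apply the case $n=1$ with
$b-\sum_{i>1}a_ie_\alpha a_i^*$ in place of $b$. In the limit this gives
$\sum_{i>1}a_ipa_i^*\le b-a_1a_1^*$, and the claim follows by induction.

Now let $X\in\M_n(A)$ with $\|Xp\|\le1$, and let $r$ be a row of length $n$
over $A^1$. The entries $a_i$ of $rX$ satisfy $\sum_ia_ipa_i^*\le rr^*$, so
the claim gives $r(1-XX^*)r^*\ge0$. A matrix $T$ over a C*-algebra is
positive whenever $rTr^*\ge0$ for all rows $r$ over that algebra
\cite[Lemma IV.3.2]{T}. Hence $\|X\|\le1$, and (4) follows by homogeneity.
\end{proof}

\section{Conclusions and questions.}

(1) The seventeen statements fall into exactly two classes, (1)--(5) and
(6)--(17). Each class is detected by a single map, namely
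$a\mapsto(ae_\alpha)_\alpha$ and $A\to A/K$ respectively.

(2) The proof that (1)--(4) are equivalent uses the positivity of $e_\alpha$
only through the inequality $\|2e_\alpha-1\|\le1$. It therefore applies
unchanged to a closed left ideal in a non-selfadjoint operator algebra,
provided the ideal has a right approximate identity satisfying this
inequality. Proposition~\ref{K} does use the involution. For which ideals in
non-selfadjoint algebras does $K=\{0\}$ still imply $\mu(X)=\|X\|$?

\end{document}
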